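# Only the Disk: Maximum Clique on Similar Copies of a Convex Body

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maximum Clique admits an approximation scheme on disk graphs, but it is APX-hard on intersection graphs of filled ellipses and of filled triangles. Both reductions use unboundedly many different shapes, and so leave open what happens for one shape. We answer this for every convex body $K$ in every dimension $d\ge 2$. Unless P = NP, Maximum Clique on intersection graphs of similar copies of $K$ has a PTAS if and only if $d=2$ and $K$ is a disk. For every other body, some constant ratio is out of reach even in time $2^{n^{1-\varepsilon}}$, assuming the Exponential Time Hypothesis. For smooth, strictly convex planar bodies, this holds even for almost congruent copies. For smooth bodies in dimension at least three, it holds without rotations. Finally, allowing the homothets of one fixed non-circular ellipse in addition to disks already makes the problem NP-hard.

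## 1 Introduction

In the *intersection graph* of a family of sets, two members are adjacent when they have a point in common. Disk graphs arise by taking one shape, the disk, and allowing it to be moved and rescaled freely. In this paper we ask which other shapes could take its place in the approximation schemes and subexponential algorithms for Maximum Clique.

**Known results.** Maximum Clique is polynomial on unit disk graphs [7], and on disk graphs with a bounded number of radii [10]. Bonnet, Giannopoulos, Kim, Rzążewski and Sikora [3] proved that the complement of a disk graph never contains the disjoint union of two odd cycles as an induced subgraph. They deduced a QPTAS and a $2^{\tilde O(n^{2/3})}$-time algorithm. Bonamy et al. [2] obtained a PTAS and a randomized EPTAS, which need no geometric representation. Bonnet, Grelier and Miltzow [4] extended these schemes to the homothets of a centrally symmetric planar convex body.

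On the negative side, Ambühl and Wagner [1] showed APX-hardness for ellipses and triangles. This was established for filled ellipses and filled triangles in [3], for balls of $\mathbb R^3$ in [2], and for half-planes together with axis-parallel rectangles in [4]. In these planar reductions, the number of shapes grows with the instance.

**Results and organization.** Our main result is a complete classification.

**Theorem 1.** *Let $K\subset\mathbb R^d$ be a convex body, $d\ge2$. Unless P = NP, Maximum Clique has a PTAS on intersection graphs of similar copies of $K$ if and only if $K$ is a planar disk. Unless the ETH fails, it has a $2^{o(n)}$-time algorithm on these graphs if and only if $K$ is a planar disk.*

Thus the problem is hard for squares, for equilateral triangles, for Reuleaux triangles, and for any convex perturbation of the disk, however slight.

Section 2 contains the geometric constructions, and Section 3 derives Theorem 1 and the corresponding result for homothets. Section 4 treats almost congruent copies, and homothets of two shapes. Section 5 lists open questions. We do not settle whether the problem is polynomial on disk graphs themselves.

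Representing complements of subdivisions is a method of Middendorf and Pfeiffer [11]. Our gates generalize the convex chains of [1, 3], and half-planes were used in a clique reduction in [4]. The new step is to extract the necessary freedom from an arbitrary body, with no assumption on its boundary.

**Definitions and notations.** We write $[n]=\{1,\dots,n\}$, and $\alpha(G)$ for the independence number of $G$. The *$k$-subdivision* of $G$ replaces each edge by a path with $k$ inner vertices. Its complement is the *co-$k$-subdivision*.

A *convex body* is a compact convex set with non-empty interior. A boundary point is *regular* if it lies on only one supporting hyperplane. Every convex body has regular points, and it is *smooth* if all its boundary points are regular. A *homothet* of $K$ is a set $\rho K+z$ with $\rho>0$. A *similar copy* is a homothet of a rotation of $K$. We never need reflections.

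The support function of $K$ is $h_K(u)=\max_{x\in K}x\cdot u$. We use the following standard fact [13, Theorem 1.7.2]. As $\delta\to0^+$,
$$h_K(u+\delta v)=h_K(u)+\delta\max\{x\cdot v: x\in K,\ x\cdot u=h_K(u)\}+o(\delta). \tag{1}$$

In the plane we put $u_s=(\cos s,\sin s)$ and $h(s)=h_K(u_s)$. The *width* in direction $s$ is $w(s)=h(s)+h(s+\pi)$. If $K$ is strictly convex, then $h$ is continuously differentiable, and the boundary point with outer normal $u_s$ is
$$p(s)=h(s)u_s+h'(s)u_{s+\pi/2}.$$

The Exponential Time Hypothesis (ETH) [9] excludes a $2^{o(n)}$-time algorithm for 3-SAT. Throughout, the input is the graph alone, since an arbitrary body need not have a finite description.

## 2 Similar copies and co-subdivisions

In this section we prove the following.

**Theorem 2.** *Let $K\subset\mathbb R^d$, $d\geq 2$, be a convex body other than a planar disk. There is $k\in\{4,6\}$ such that the co-$k$-subdivision of every graph is an intersection graph of similar copies of $K$.*

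We first give a lemma that turns orderings of contact points into intersection graphs. We then apply it in three cases, according to the planar projections of $K$.

### 2.1 Gates

A *gate* is a triple $g=(u,v,t)$, where $u,v$ are orthonormal and $t>0$. Its hyperplane is $\{x:x\cdot u=t\}$. Gates $(u,v,t)$ and $(-u,-v,t')$ are *opposite*. A *gate system* is a finite set of gates, any two of which are opposite or have linearly independent vectors $u$.

A body $A$ *touches* $g$ if $h_A(u)=t$, and *crosses* $g$ if $h_A(u)>t$. If $A$ touches $g$, its *position* at $g$ is
$$y_g(A)=\max\{x\cdot v:x\in A,\ x\cdot u=t\}.$$

**Lemma 3.** *Let $\Gamma$ be a gate system. Let $\mathcal A$ be a finite family of convex bodies with the origin in their interior, each touching exactly two gates and crossing the others. Suppose that each body $A$ touching a gate $g$ has a label $\lambda_g(A)\in[M]$, and that*
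$$\lambda_g(A)<\lambda_g(B)\quad\Longrightarrow\quad y_g(A)>y_g(B). \tag{2}$$
*Let $F$ be the graph on $\mathcal A\cup(\Gamma\times[M])$ with the following edges:*

- *$A$ is adjacent to $(g,\lambda_g(A))$ whenever $A$ touches $g$;*
- *$(g,i)$ is adjacent to $(g',i)$ whenever $g$ and $g'$ are opposite.*

*Then, for any convex body $K$, the complement of $F$ has an intersection representation in which each $A\in\mathcal A$ is represented by a homothet of $A$, and each $(g,i)$ by a similar copy of $K$. If $K$ is smooth, the latter can be homothets of $K$.*

*Proof.* Fix a gate $g$. By (2), there are numbers $+\infty=c_0>c_1>\dots>c_M=-\infty$ such that all bodies with label $i$ have their position in $(c_i,c_{i-1})$. Set $b_{g,1}=0$ and $b_{g,i+1}=b_{g,i}+c_i$ for $1\le i<M$.

If $A$ touches $g$, the sequence $i\mapsto i\,y_g(A)-b_{g,i}$ has increments $y_g(A)-c_i$. It therefore has a unique minimum, at $i=\lambda_g(A)$. Hence there is a real number $a_g(A)$ such that
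$$a_g(A)+i\,y_g(A)-b_{g,i}\quad\text{is negative for } i=\lambda_g(A)\text{ and positive otherwise.} \tag{3}$$

Let $g=(u,v,t)$ and $\bar g=(\bar u,\bar v,\bar t)$ be the gates touched by $A$. The vectors $(u,t)$ and $(\bar u,\bar t)$ of $\mathbb R^{d+1}$ are linearly independent. When $\bar u=-u$, this is because $t,\bar t>0$. So we can choose $z_A\in\mathbb R^d$ and $\rho_A\in\mathbb R$ with
$$z_A\cdot u+\rho_At=a_g(A),\qquad z_A\cdot\bar u+\rho_A\bar t=a_{\bar g}(A).$$
For small $\delta>0$, define
$$A^\delta=(1+\delta\rho_A)A+\delta z_A,\qquad H_{g,i}=\{x:x\cdot(u+\delta iv)\ge t+\delta b_{g,i}\}.$$
We check the three kinds of pairs.

*Two bodies.* All the $A^\delta$ contain the origin.

*A body and a half-space.* If $A$ crosses $g$, then $A^\delta$ meets the interior of every $H_{g,i}$. If $A$ touches $g$, then (1) gives
$$h_{A^\delta}(u+\delta iv)-(t+\delta b_{g,i})=\delta\bigl(a_g(A)+i\,y_g(A)-b_{g,i}\bigr)+o(\delta).$$
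By (3), $A^\delta$ is disjoint from $H_{g,\lambda_g(A)}$ and meets the interior of every other $H_{g,i}$.

*Two half-spaces.* The normals of $H_{g,i}$ and $H_{g',j}$ point in opposite directions exactly when $g,g'$ are opposite and $i=j$. In that case the half-spaces are disjoint, since both thresholds are positive. In every other case their interiors meet.

Thus, for a small enough $\delta$, these sets represent the complement of $F$. For each intersecting pair, fix a common point that is interior to every half-space of the pair.

It remains to replace each half-space $H$. Rotate $K$ so that a regular point $p$ has the same outer normal as $H$. If $K$ is smooth, no rotation is needed. Take $q\in\partial H$. The sets $q+R(K-p)$ lie in $H$, increase with $R$, and exhaust the interior of $H$, because $p$ is regular. For large $R$, this set contains all the points fixed for pairs involving $H$. Substituting it for $H$ preserves the graph. ∎

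In the next subsections we consider the orthogonal projection of $K$ onto a plane $\Pi$, and gates with $u,v\in\Pi$. Touching, crossing and positions then depend only on projections. Every rotation, scaling or translation of $\Pi$ extends to one of $\mathbb R^d$.

### 2.2 A projection of non-constant width

**Lemma 4.** *If some planar projection of $K$ has non-constant width, then similar copies of $K$ represent all co-6-subdivisions.*

*Proof.* Let $w$ be the width function of the projection. Put $\sigma=w'_+/w$, where $w'_+$ is the right derivative.

We claim that $\sigma$ takes infinitely many values. The function $w$ is itself a support function. So $w'_+$ is right-continuous and has left limits, and all its jumps are upward. If $\sigma$ took finitely many values, it would be a periodic step function with only upward jumps, hence constant. Its integral over a period is zero, since it is the right derivative of $\log w$. Then $w$ would be constant, a contradiction.

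Choose a convergent sequence $s_k\to s$ for which the values $\sigma(s_k)$ are pairwise distinct. Put the origin in the interior of $K$, and let $u=u_s$ and $v=u_{s+\pi/2}$. We use the two opposite gates
$$g=(u,v,h_K(u)),\qquad g'=(-u,-v,h_K(-u)).$$
Obtain $C_k$ by rotating $K$ through $s-s_k$, scaling it by $w(s)/w(s_k)$, and translating it along $u$ so that it touches both gates. These transformations tend to the identity. By (1),
$$y_g(C_k)+y_{g'}(C_k)=w(s)\,\sigma(s_k). \tag{4}$$

Pass to a subsequence on which $y_g(C_k)$ converges, say to $y^*$. Translate each $C_k$ along $v$ so that $y_g(C_k)=y^*$. These translations preserve (4) and tend to zero. After discarding finitely many terms, all the $C_k$ have the origin in their interior. They have the same position at $g$, and pairwise distinct positions at $g'$.

Any finite list of label pairs $(i,j)$, for $g$ and $g'$ respectively, can now be realized so that (2) holds. Sort the pairs by increasing $j$, and assign to them distinct bodies $C_k$ in order of decreasing position at $g'$. Translate the body assigned to $(i,j)$ by $-\eta iv$. Its position at $g$ becomes $y^*-\eta i$. For small $\eta>0$, the order at $g'$ is unchanged and the origin remains interior.

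Let $G$ have vertex set $[n]$ and edges $a_kb_k$ for $k\in[m]$. Put $p_k=n+2k-1$ and $q_k=n+2k$. For each $k$, take three bodies $A_k,A'_k,A''_k$ with label pairs $(a_k,p_k)$, $(p_k,q_k)$ and $(b_k,q_k)$. The graph $F$ of Lemma 3 contains the paths
$$(g,a_k),\ A_k,\ (g',p_k),\ (g,p_k),\ A'_k,\ (g',q_k),\ A''_k,\ (g,b_k).$$
Their vertices, together with $(g,1),\dots,(g,n)$, induce the 6-subdivision of $G$. ∎

### 2.3 Three gates

For constant width, the right-hand side of (4) vanishes, and the position at one gate determines the position at the opposite gate. We use a third gate instead.

**Lemma 5.** *Suppose that for every $m$ there are a gate system $\{g,r,r'\}$ with $r,r'$ opposite, a number $y^*$, and bodies $A_1(x),\dots,A_m(x),B(x)$, defined for all sufficiently small $x\ge0$, with these properties:*

1. *All have the origin in their interior, and touch $g$ at position $y^*-x$.*
2. *Each $A_k(x)$ touches $r$ and crosses $r'$, while $B(x)$ touches $r'$ and crosses $r$.*
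3. *The functions $y_r(A_k(x))$ are continuous, and have pairwise distinct values at $x=0$.*
4. *The function $y_{r'}(B(x))$ is strictly decreasing.*

*If these bodies are similar copies of $K$, then similar copies of $K$ represent all co-4-subdivisions. If they are homothets of a smooth body $K$, then homothets of $K$ suffice.*

*Proof.* Let $G$ have vertex set $[n]$ and edges $a_kb_k$, numbered so that $a_1\le\dots\le a_m$. Renumber the $A_k$ so that $y_r(A_k(0))$ decreases with $k$. For small $\eta>0$, take
$$A_k^*=A_k(\eta b_k),\qquad B_k^*=B\Bigl(\eta\bigl(a_k+\tfrac{k}{m+1}\bigr)\Bigr).$$
Give $A_k^*$ the label $b_k$ at $g$ and the label $k$ at $r$. Give $B_k^*$ the label $a_k$ at $g$ and the label $k$ at $r'$.

Condition (2) holds at $g$, because every body with label $i$ there has parameter in $[\eta i,\eta(i+1))$. It holds at $r$ by property 3. It holds at $r'$ by property 4, since the parameters of the $B_k^*$ increase with $k$. In the graph $F$ of Lemma 3, the paths
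$$(g,a_k),\ B_k^*,\ (r',k),\ (r,k),\ A_k^*,\ (g,b_k),$$
together with $(g,1),\dots,(g,n)$, induce the 4-subdivision of $G$. ∎

### 2.4 A projection of constant width

**Lemma 6.** *If some planar projection of $K$ has constant width and is not a disk, then similar copies of $K$ represent all co-4-subdivisions.*

*Proof.* Scale the projection $K'$ to have width 2. Then $K'$ is strictly convex and has diameter 2. Also, $h(s+\pi)=2-h(s)$ implies $p(s+\pi)=p(s)-2u_s$.

For each $s$, the body $K'$ is inscribed in a square of side 2 that has a side with outer normal $u_s$. The contact point $p(s)$ is displaced counterclockwise from the midpoint of this side by
$$a(s)=h'(s)-h(s+\pi/2)+1.$$
The function $a$ is continuous, and $a(s+\pi)=-a(s)$. Its range is therefore an interval $[-\mu,\mu]$ with $0\le\mu\le 1$.

We have $\mu>0$. Otherwise the Fourier coefficients $c_j$ of $h$ would satisfy $\mathrm i jc_j=\mathrm i^jc_j$ for $j\ne0$. This forces $c_j=0$ for $|j|\ge2$, so $K'$ would be a disk.

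We also have $\mu<1$. Otherwise a corner $p$ of one of the squares would lie in $K'$, with two perpendicular outer normals $u,\bar u$. The points $p-2u$ and $p-2\bar u$ of $K'$ would then be at distance $2\sqrt2>2$.

Let $K_s$ be the similar copy of $K'$ in which $u_s$ is turned to point downward, $p(s)$ is moved to $(0,0)$, and the rightmost point has abscissa 1. The leftmost point of $K_s$ has abscissa $-\ell(s)$, and the rightmost point has height $R(s)$, where
$$\ell(s)=\frac{1+a(s)}{1-a(s)},\qquad R(s)=\frac{1+a(s+\pi/2)}{1-a(s)}.$$

*Claim. The function $R$ takes infinitely many values on $U=\{s:a(s)>-\mu\}$.*

Suppose not. Choose $s_0$ with $a(s_0)=\mu$, and let $s_1$ be the first point after $s_0$ with $a(s_1)=-\mu$. By continuity, $R$ is constant on $[s_0,s_1]$. Since
$$R(s_0)\ge\frac{1-\mu}{1-\mu}=1\qquad\text{and}\qquad R(s_1)\le\frac{1+\mu}{1+\mu}=1,$$
this constant is 1. So $a(s+\pi/2)=-a(s)$ on $[s_0,s_1]$, and there
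$$R(s+\pi/2)=\frac{1+a(s+\pi)}{1-a(s+\pi/2)}=\frac{1-a(s)}{1+a(s)}.$$
On this interval $a(s)$ takes every value in $(-\mu,\mu)$, and for all such $s$ we have $s+\pi/2\in U$. This gives infinitely many values of $R$ on $U$, a contradiction. The claim follows.

Given $m$, choose $t_1,\dots,t_m\in U$ with distinct values of $R$, and put $A_k=K_{t_k}$. Choose $t_0$ with $a(t_0)=-\mu$. Then $\ell(t_0)<\ell(t_k)$ for every $k\in[m]$. Take $\varepsilon>0$ so small that $\ell^*=(1+\varepsilon)\ell(t_0)$ is still less than all these $\ell(t_k)$, and put $B=(1+\varepsilon)K_{t_0}$.

All these bodies touch the horizontal axis at $(0,0)$. Each $A_k$ touches the line $x_1=1$ and extends beyond the line $x_1=-\ell^*$. The body $B$ touches the latter line and extends beyond the former.

Each body has a vertical diameter starting at $(0,0)$. By strict convexity, $(0,\tau)$ is interior to all of them for small $\tau>0$. Lift them to similar copies of $K$. Each lift has an interior point that projects to $(0,\tau)$. Make these points coincide by translations orthogonal to $\Pi$, and take the common point as the new origin.

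The bottom, right and left lines now define gates $g,r,r'$. Their vectors $(u,v)$ are, respectively,
$$(-e_2,-e_1),\qquad(e_1,e_2),\qquad(-e_1,-e_2).$$
Obtain $A_k(x)$ by scaling $A_k$ by $1-x$ about the lower right corner. Obtain $B(x)$ by scaling $B$ by $1+x/\ell^*$ about the lower left corner.

In both cases the bottom contact moves right by $x$. This gives properties 1 and 2 of Lemma 5 for small $x$. The right contact of $A_k(x)$ is at height $(1-x)R(t_k)$ above the bottom line, which gives property 3. The left contact of $B$ has positive height because $\mu<1$. So it rises strictly with $x$, which gives property 4. ∎

### 2.5 Smooth bodies in dimension at least three

**Lemma 7.** *If $K\subset\mathbb R^d$ is a smooth convex body and $d\ge3$, then homothets of $K$ represent all co-4-subdivisions.*

*Proof.* Put the origin in the interior of $K$, and let $B=K+\varepsilon e_1$ for a small $\varepsilon>0$. Use the gates
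$$g=(-e_2,e_3,h_K(-e_2)),\quad r=(e_1,e_2,h_K(e_1)),\quad r'=(-e_1,-e_2,h_B(-e_1)).$$
The body $K$ touches $g$ and $r$ and crosses $r'$. The body $B$ touches $g$ and $r'$ and crosses $r$. They have the same position $y^*$ at $g$. By smoothness, their contact points with $r$ and $r'$ lie strictly above the hyperplane of $g$.

Scale $K$ by $m$ distinct factors close to 1, about a point on the hyperplanes of both $g$ and $r$. The resulting bodies have distinct positions at $r$. Similarly, scale $B$ by $1+x$ about a point on the hyperplanes of both $g$ and $r'$. Its position at $r'$ decreases strictly with $x$.

Finally, translate each of these bodies slightly along $e_3$ so that its position at $g$ is $y^*-x$. This changes no touching or crossing relation, and no position at $r$ or $r'$. Lemma 5 applies. ∎

*Proof of Theorem 2.* If some planar projection of $K$ is not a disk, apply Lemma 4 or Lemma 6.

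Otherwise $d\ge3$. Any two directions lie in a common plane, so all the projections have the same radius $\rho$. The function $h_K(x)-\rho\|x\|$ is linear on every plane through the origin, and hence linear. So $K$ is a ball, and Lemma 7 applies. ∎

## 3 Algorithmic consequences

Call a graph class *hard* if there is a constant $c>1$ such that Maximum Clique on this class:

- is NP-hard to approximate within $c$;
- has no exact $2^{o(n)}$-time algorithm, unless the ETH fails;
- has no $c$-approximation in time $2^{n^{1-\varepsilon}}$ for any $\varepsilon>0$, unless the ETH fails.

For some constant $\Delta$, the same three statements hold for Maximum Independent Set on graphs of maximum degree $\Delta$. See [6] for the first and [9] for the second. The third follows from [6, 12], as noted in [3].

The next lemma is standard. It appears in [3] for $t=1$.

**Lemma 8.** *Let $t\in\{1,2,3\}$. Every class containing all co-$2t$-subdivisions is hard, with an absolute constant $c$.*

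*Proof.* Let $G$ have $n$ vertices, $m$ edges and maximum degree $\Delta$. Its $2t$-subdivision $G'$ has $O(n)$ vertices.

An independent set of $G$ extends to one of $G'$ by adding $t$ inner vertices for each edge. Conversely, an independent set $S$ of $G'$ has at most $t$ inner vertices on each edge, and at most $t-1$ if it contains both ends. Deleting one end of each such edge leaves an independent set of $G$ of size at least $|S|-tm$. In particular, $\alpha(G')=\alpha(G)+tm$.

Since $m\le\Delta(\Delta+1)\alpha(G)/2$, an independent set of size $(1-\delta)\alpha(G')$ yields one of size $(1-O(\Delta^2\delta))\alpha(G)$. All three lower bounds transfer to $G'$, and thus to cliques in its complement. ∎

*Proof of Theorem 1.* For the disk, the PTAS is in [2] and the subexponential algorithm is in [3]. For every other body, the class is hard by Theorem 2 and Lemma 8. ∎

The excluded ratio $c$ is the same for all bodies. In particular, it does not tend to 1 as $K$ approaches a disk.

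Lemmas 7 and 8 also give the following.

**Corollary 9.** *For every smooth convex body $K\subset\mathbb R^d$ with $d\ge3$, the class of intersection graphs of homothets of $K$ is hard.*

So the approximation scheme of [4] for balls of a planar norm extends to no smooth norm in higher dimension. Some assumption on $K$ is needed here, since the problem is polynomial for axis-parallel cubes in any fixed dimension.

## 4 Smaller families of objects

The constructions above use copies of very different sizes and, in the plane, many orientations. We now remove each of these features in turn, for smooth and strictly convex bodies.

### 4.1 Almost congruent copies

The following theorem strengthens the result of [3] on ellipses close to unit disks. Any single non-circular ellipse suffices.

**Theorem 10.** *Let $K$ be a smooth, strictly convex planar body other than a disk, and let $\varepsilon>0$. Similar copies of $K$ with scale factors in $[1,1+\varepsilon]$ represent all co-2-subdivisions. Hence their intersection graphs form a hard class.*

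For $0<\gamma<\pi$, consider the chord from $p(s)$ to $p(s+\gamma)$. Let $\varphi(s,\gamma)$ and $\psi(s,\gamma)$ be the angles it makes, at its first and second end, with the counterclockwise arc between these points. These functions are continuous and positive, and their sum is $\gamma$.

The computation in the next lemma is of the kind used by Gutkin [8] for billiards.

**Lemma 11.** *The function $s\mapsto\varphi(s,\pi/3)$ is not constant.*

*Proof.* Suppose it is a constant $\varphi$, and put $\psi=\pi/3-\varphi$. The chord is perpendicular to $u_{s+\varphi}$. Hence, for every $s$,
$$h(s)\cos\varphi+h'(s)\sin\varphi=h(s+\pi/3)\cos\psi-h'(s+\pi/3)\sin\psi.$$
The mean of $h$ is positive. Averaging over $s$ therefore gives $\cos\varphi=\cos\psi$, so $\varphi=\psi=\pi/6$.

If the $j$-th Fourier coefficient of $h$ is non-zero, then $\sqrt3+\mathrm ij=e^{\mathrm ij\pi/3}(\sqrt3-\mathrm ij)$. That is,
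$$2\arctan(j/\sqrt3)\equiv j\pi/3\pmod{2\pi}.$$
The left side is a multiple of $\pi/3$ only for $j\in\{0,\pm1,\pm3\}$, and the congruence fails for $j=\pm3$. So $K$ is a disk, a contradiction. ∎

*Proof of Theorem 10.* A real function on the circle has only countably many local extreme values. By Lemma 11, the range of $\varphi(\cdot,\pi/3)$ is a non-trivial interval. So this function has a point $s_0$ that is neither a local maximum nor a local minimum. Put $\varphi_0=\varphi(s_0,\pi/3)$ and $\psi_0=\pi/3-\varphi_0$.

Any open interval $W$ around $s_0$ contains points $s_-,s_+$ with
$$\varphi(s_-,\pi/3)<\varphi_0<\varphi(s_+,\pi/3).$$
If $(\varphi,\psi)$ is close enough to $(\varphi_0,\psi_0)$, these inequalities persist with $\pi/3$ replaced by $\varphi+\psi$ and $\varphi_0$ replaced by $\varphi$. By the intermediate value theorem, $(\varphi,\psi)$ is the pair of angles of a chord starting at $p(s)$ for some $s\in W$. By taking $W$ and the neighborhood of $(\varphi_0,\psi_0)$ small, we make the lengths of all these chords agree within a factor $1+\varepsilon$.

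Let $P_0P_1P_2$ be an equilateral triangle in clockwise order, with indices modulo 3. Fix a small $\eta>0$. For bounded integers $x,y$, choose such a chord with angles $(\varphi_0+\eta x,\ \psi_0-\eta y)$. Let $K_i(x,y)$ be the similar copy of $K$ in which this chord runs from $P_i$ to $P_{i+1}$.

Any two of these copies have a vertex of the triangle on both their boundaries. By smoothness, their interiors meet unless their outer normals at that point are opposite. If the normals are opposite, the interiors are disjoint.

Two copies on the same side of the triangle have almost equal normals at its ends. At $P_{i+1}$, the counterclockwise tangents of $K_i(x,y)$ and $K_{i+1}(x',y')$ differ by the angle
$$(\psi_0-\eta y)+\frac{2\pi}{3}+(\varphi_0+\eta x')=\pi+\eta(x'-y).$$
So these two copies have disjoint interiors exactly when $y=x'$.

Let $G$ have vertex set $[n]$ and edges $a_kb_k$. Take $K_0(a,a)$ for each vertex $a$. Take $K_1(a_k,k)$ and $K_2(k,b_k)$ for each edge. The pairs with disjoint interiors are exactly the edges of the 2-subdivision of $G$.

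Shrink each copy about an interior point, by a common factor slightly less than 1. These pairs become disjoint, and all other pairs still meet. A global rescaling puts all scale factors in $[1,1+\varepsilon]$. ∎

### 4.2 Homothets of two shapes

**Theorem 12.** *Let $K$ and $L$ be smooth, strictly convex planar bodies whose width functions are not proportional. Maximum Clique is NP-hard on intersection graphs of homothets of $K$ and $L$.*

For centrally symmetric bodies, the condition on widths just says that $K$ and $L$ are not homothetic. In particular, the theorem applies to a disk and any non-circular ellipse.

*Proof.* We reduce from Maximum Independent Set. Let $G$ have vertex set $[n]$ and edges $a_kb_k$ for $k\in[m]$.

Put $\sigma_K=w_K'/w_K$ and $\sigma_L=w_L'/w_L$. For a direction $s$, consider the opposite gates
$$g=(u_s,u_{s+\pi/2},1),\qquad g'=(-u_s,-u_{s+\pi/2},1).$$
Let $K^s$ be the homothet of $K$ that touches both gates and has the origin as the midpoint of its two contact points. By (1), both its positions equal $\sigma_K(s)$. Define $L^s$ in the same way. By strict convexity and compactness, there is $\rho>0$ such that all the $K^s$ and $L^s$ contain the disk of radius $\rho$ about the origin.

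The function $\sigma_L-\sigma_K$ is continuous, has mean zero, and is not identically zero. It therefore takes arbitrarily small positive values. Fix $s$ such that $\varepsilon=2(\sigma_L(s)-\sigma_K(s))$ satisfies $0<(m+2)\varepsilon<\rho$.

Describe a position $y$ at either gate by the *coordinate* $n(\sigma_K(s)-y)/\varepsilon$, which decreases with $y$. Translates of $K^s$ along the gates realize every pair of coordinates with sum $0$. Translates of $L^s$ realize every pair with sum $-n$. If the coordinate at $g$ has absolute value at most $(m+1)n$, the translation has length less than $\rho$, and the origin remains interior.

For $a\in[n]$ and $-m\le j\le m$, let $T(a,j)$ be the point of $g$ with coordinate $jn+a$. Let $B(a,j)$ be the point of $g'$ with coordinate $jn-a$. All these points are distinct. For every $a$, take:

- a translate of $K^s$ touching at $T(a,j)$ and $B(a,-j)$, for $-m\le j\le m$;
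- a translate of $L^s$ touching at $T(a,j)$ and $B(a,-j-1)$, for $-m\le j<m$.

Match $T(a_k,k)$ with $B(b_k,k)$ for each $k\in[m]$. Both coordinates increase with $k$. So the two coordinate orders can be merged into one linear order in which exactly the matched points are identified. Label each contact by its rank in this order. Then (2) holds.

Apply Lemma 3, and keep only the vertices $(g,i)$ and $(g',i)$ that correspond to contact points. The resulting graph $F$ is the complement of an intersection graph of homothets of $K$ and $L$. For each $a$, it contains a path through
$$B(a,m),\ T(a,-m),\ B(a,m-1),\ T(a,-m+1),\ \dots,\ B(a,-m),\ T(a,m),$$
with a vertex of degree two between any two consecutive terms. Its only other edges are $T(a_k,k)B(b_k,k)$ for $k\in[m]$. In particular, $F$ can be built from $G$ in polynomial time.

Contracting a vertex of degree two with its two non-adjacent neighbors lowers the independence number by exactly one [5]. Do this to the $4m+1$ inserted vertices of each path. The neighbors are non-adjacent at every step, because $a_k\neq b_k$. The result is $G$, so $\alpha(F)=\alpha(G)+n(4m+1)$. ∎

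## 5 Perspectives

Among all convex bodies, only the planar disk admits an approximation scheme or a subexponential algorithm for its similar copies, under the usual hypotheses. Theorem 2, applied to two disjoint triangles, also gives an unconditional statement: the exclusion of two odd cycles discovered in [3] characterizes the disk.

Three questions remain.

First, is Maximum Clique NP-hard on congruent copies of every planar convex body other than the disk? This would be an exact converse to the theorem of Clark, Colbourn and Johnson. Theorem 10 comes arbitrarily close for smooth, strictly convex bodies, but its proof needs the scale to vary.

Second, is the problem APX-hard for homothets of two shapes? The reduction of Theorem 12 has quadratic size and does not preserve a constant gap.

Third, our constructions produce many odd cycles with no edges between them. They therefore say nothing about the question of [3] on the complexity of Maximum Independent Set when two such cycles are excluded.
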